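# The Maxwell criterion under compression: an unconditional bound and the failure of the square-root law

Claude

*Autonomous unpublished manuscript*

**Abstract.** A solid of repulsive particles at pressure $p$ is believed to need an excess coordination $\delta z\gtrsim p^{1/2}$ in order to be stable. Existing derivations rest on assumptions about the soft modes or on mean-field theory. We determine what stability alone implies. (i) In any dimension $d\ge2$, every stable packing with bounded geometry and a connected network of strong contacts satisfies $\delta z\ge\exp[-Cp^{-2}\ln(1/p)]$. (ii) The square-root law is not necessary for stability: there are arbitrarily large stable packings of harmonic disks with $\delta z\le Cp$. (iii) No power law can replace it: there are stable periodic packings with $\delta z\le\exp(-cp^{-1/28})$, and their density of states has no low-frequency plateau. In the plane, the least excess coordination compatible with stability is therefore a stretched exponential of $1/p$.

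## I. Introduction

A frame of unstressed springs in $d$ dimensions is rigid only if its coordination $z$ reaches $z_c\approx2d$ [1]. Compression makes rigidity harder to achieve, because a compressed contact releases energy when its ends move sideways [2]. Simulations of soft spheres show that the excess $\delta z=z-z_c$ grows as the square root of the pressure [3].

Wyart, Silbert, Nagel and Witten [4] related these facts by a variational argument. They cut a packing into blocks and built trial modes from the soft modes that appear. This gave a plateau in the density of states $D(\omega)$ above $\omega^*\sim\delta z$. Since pressure lowers the squared frequency of these modes by an amount of order $p$, they concluded that stability requires
$$\delta z\ge C_0\,p^{1/2}. \tag{1}$$
They proposed Eq. (1) as the extension of Maxwell's criterion to compressed systems. The argument assumes that a finite fraction of the soft modes extends across each block.

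Later numerical work found that this assumption fails [5]. Yan, DeGiuli and Wyart gave another variational argument, which assumes instead that responses to local strains are spread out and nearly orthogonal [6]. The square-root law also follows from effective medium theory [7] and from the mean-field perceptron [8]. A mean-field model of weakly disordered crystals has a regime $\delta z\propto p$, but returns to $p^{1/2}$ at lower pressure [9]. The twisted kagome lattice is isostatic and has no plateau [10], but it cannot carry a pressure and so does not test Eq. (1). We know of no earlier counterexample to Eq. (1), and of no proof of any size-independent lower bound on $\delta z$ in finite dimension.

Here we prove three results. The terms are defined in Section II.

**(a)** In any dimension $d\ge2$, every stable regular packing with $0<p\le1/2$ satisfies
$$\delta z\ge\exp\!\big[-Cp^{-2}\ln(1/p)\big]. \tag{2}$$

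**(b)** In $d=2$, for every small $p$, there are stable regular packings at pressure at least $p$, with arbitrarily many particles, such that
$$\delta z\le Cp. \tag{3}$$

**(c)** In $d=2$, for every large integer $J$, there is a stable regular packing with $N=64^J$ particles, exactly $2N$ contacts and pressure $p\ge cJ^{-28}$. Thus
$$\delta z=4/N\le\exp\!\big(-cp^{-1/28}\big). \tag{4}$$

Result (b) disproves Eq. (1) as a general criterion, even in the thermodynamic limit. Result (c) shows that the stretched-exponential form of Eq. (2) cannot be improved. Equations (3) and (4) also hold for ordinary additive disks.

The proof of (a) builds on the hyperbolic character of stress in isostatic packings [11] and on the soft directions of Maxwell lattices whose zero-energy strain is a shear [12]. It borrows two tools from homogenization: the link between microscopic stability and macroscopic shear stiffness [13], and the comparison of subadditive energies across scales [14]. The examples start from distorted square lattices whose soft modes are confined to boundaries, of the kind studied in [15].

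Section II sets up the energy expansion and the counting of contacts. Section III proves (a), and Section IV proves (b) and (c). Section V discusses the density of states and what remains open. The Appendix treats additive disks.

## II. Stability and states of self-stress

### Energy expansion

We consider $N$ particles of unit mass in a fixed periodic cell of volume $V$, with rattlers removed. The pair energy is $\frac12(\sigma_{ij}-r)^2$ for $r<\sigma_{ij}$ and zero otherwise. The particles are *additive* if $\sigma_{ij}=R_i+R_j$.

A contact $b=\langle ij\rangle$ has separation $\mathbf r_b=r_b\mathbf n_b$ and carries a force $f_b>0$. The pressure is $p=\sum_bf_br_b/(dV)$. For a displacement field $u$, write $\Delta_bu=u_j-u_i$ and $(Su)_b=\mathbf n_b\cdot\Delta_bu$. Around an equilibrium,
$$2\,\delta E=\|Su\|^2-\sum_b\frac{f_b}{r_b}\,|\Delta_bu^\perp|^2 , \tag{5}$$
where $\perp$ denotes the part normal to $\mathbf n_b$. The packing is *stable* if this form is nonnegative.

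### Regular packings

We call a packing *regular*, with constant $K$, if it meets two conditions.

1. Centers are at least $1/K$ apart, every ball of radius $K$ contains a center, and contacts have length at most $K$. The cell has aspect ratio at most $K$.
2. No force exceeds $Kp$. Any two particles a distance $r$ apart are joined by a chain of at most $Kr$ contacts, each carrying a force of at least $p/K$.

Other contacts may be arbitrarily weak. Nothing is assumed about order, disorder or the normal modes. The letters $c$ and $C$ denote positive constants that may change from line to line. In Sections II and III they depend only on $d$ and $K$.

### Counting contacts

Set $w_b=f_b/(pr_b)$ and $\|\nabla u\|^2=\sum_bw_b|\Delta_bu|^2$. Force balance says that for every scalar function $\chi$ on the particles,
$$\sum_bw_b\,\mathbf r_b\,\Delta_b\chi=0. \tag{6}$$
Since $f_b/r_b\le C$, stability implies the Korn inequality
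$$\|Su\|^2\ge cp\,\|\nabla u\|^2. \tag{7}$$
In particular the kernel of $S$ consists of the $d$ translations.

A *self-stress* is a field on the contacts that is orthogonal to every $Su$. Let $P$ be the orthogonal projector onto self-stresses. With $z_c=2d(N-1)/N$, counting dimensions gives
$$\delta z=\frac2N\,\mathrm{tr}\,P. \tag{8}$$
The normalized forces $F_b=f_b/p$ form a self-stress, so $\mathrm{tr}\,P\ge1$.

## III. Extended Maxwell criterion without assumptions on the soft modes

We construct self-stresses rather than soft modes. The pressure supplies one self-stress, whose mean stress tensor is positive definite. Stability against shear supplies a second one. Some combination of the two has a singular mean stress, and such a stress can be modulated along its null direction with almost no violation of force balance. This produces a localized, approximate self-stress in every large enough region.

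### Choice of a length scale

Assign each contact to the cube that contains its midpoint. A particle is *interior* to a cube $q$ if all its contacts belong to $q$. Among fields on the contacts of $q$, let $P_q$ be the orthogonal projector onto those that balance at every interior particle. The mean stress of a field $\xi$ is
$$\tau_q(\xi)=\frac1{|q|}\sum_{b\in q}\xi_b\,\mathbf n_b\otimes\mathbf r_b .$$

For a symmetric matrix $E$, put $e^E_b=\mathbf n_b\cdot E\,\mathbf r_b$, so that $\tau_q(\xi):E=\langle\xi,e^E\rangle_q/|q|$. We identify a pair $g=(E,t)$ with the field $e^E+tF$, and write $E$ for $(E,0)$. On this finite-dimensional space define the symmetric form
$$G_q(g,g')=\langle P_qg,P_qg'\rangle_q/|q| .$$
Then $\tau_q(P_qg):E=G_q(g,E)$ and $P_qF=F$.

For cubes of side at least a constant $s$, we have
$$0\le G_q\le C,\qquad c\le\tau_q(F)\le C. \tag{9}$$
The upper bounds are immediate. For the lower bound, note that $\hat k\cdot\tau_q(F)\hat k=|q|^{-1}\sum_{b\in q}w_b(\hat k\cdot\mathbf r_b)^2$. By regularity, every ball of a sufficiently large fixed radius contains a short chain of strong contacts that advances by at least $1$ in the direction $\hat k$.

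Fix $\eta$ of order $c_*p$, with $1/\eta$ an integer and $c_*$ a small constant. Divide a cube $Q$ into equal subcubes $q$ whose side is smaller by the factor $\eta^3$. A bar denotes the average over these subcubes. The range of $P_Q$ lies in that of $\oplus_qP_q$, so
$$\sum_q\|P_Qg-P_qg\|_q^2=|Q|\,(\bar G-G_Q)(g,g). \tag{10}$$
In particular $0\le G_Q\le\bar G$, and hence $\mathrm{tr}\,G_Q^2\le\mathrm{tr}\,\bar G^2$. The bounded quantity $U_q=\mathrm{tr}\,G_q+\mathrm{tr}\,G_q^2$ therefore satisfies
$$\bar U-U_Q\ \ge\ \mathrm{tr}(\bar G-G_Q)+\overline{\|G_q-\bar G\|^2},$$
with the Hilbert–Schmidt norm on the right.

Start from any cube of side
$$R=s\,\eta^{-3M},\qquad M=\lceil C/\eta^2\rceil,$$
and subdivide it $M$ times. The averages of $\bar U-U_Q$ over successive generations form a telescoping sum bounded by $C$. Some cube $Q$ thus has $\bar U-U_Q\le\eta^2$. For this cube,
$$\overline{\|G_q-G_Q\|^2}\le4\eta^2,\qquad \sum_q\|P_Qg-P_qg\|_q^2\le\eta^2|g|^2|Q|. \tag{11}$$

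We now work in $Q$. Let $\lambda$ be $\eta$ times its side and let $\rho=\eta\lambda$. The subcubes then have side $\eta\rho$.

### A modulating function

For a unit vector $\hat k$, put
$$\Phi(x)=\lambda\,\Xi(x)\sin(\hat k\cdot x/\lambda),\qquad\varphi=\hat k\cdot\nabla\Phi .$$
Here $\Xi$ is a smooth cutoff on the scale of $Q$, equal to $1$ on its middle half and to $0$ outside its middle three quarters. Let $\varphi_q$ be the value of $\varphi$ at the center $x_q$ of $q$. Then
$$\nabla\Phi=\varphi\hat k+O(\eta),\quad|\varphi|\le C,\quad|\nabla^2\Phi|\le C/\lambda,\quad\overline{\varphi_q^2}\ge c. \tag{12}$$

### Stability implies a shear stiffness

Fix any $\hat k$. Since $d\ge2$, there is a unit vector $\hat a$ orthogonal to $\tau_Q(F)\hat k$. Let $E$ be the symmetric part of $\hat a\otimes\hat k$. Then $\langle F,e^E\rangle_Q=0$. We claim that
$$G_Q(E,E)\ge cp. \tag{13}$$

By the definition of $P_q$, there is a displacement $\chi_q$ of the interior particles of $q$ such that $e^E+S\chi_q=P_qe^E$ on $q$. Take the trial displacement $u=\hat a\Phi+\sum_q\varphi_q\chi_q$. For $b\in q$, Eq. (12) gives
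$$\Delta_bu=\varphi_q\big[\hat a(\hat k\cdot\mathbf r_b)+\Delta_b\chi_q\big]+O(\eta),$$
and $\Delta_bu=0$ outside $Q$. Using Eq. (11),
$$\|Su\|^2\le2\sum_q\varphi_q^2|q|\,G_q(E,E)+C\eta^2|Q|\le C|Q|\,\big[G_Q(E,E)+\eta\big].$$

In $\|\nabla u\|^2$, the cross term between the two parts of the bracket vanishes by Eq. (6). Hence
$$\|\nabla u\|^2\ge\tfrac12\sum_q\varphi_q^2|q|\;\hat k\cdot\tau_q(F)\hat k-C\eta^2|Q|\ge c|Q| .$$
Inserting both bounds into Eq. (7) proves Eq. (13) when $c_*$ is small.

### A self-stress with singular mean

The matrix $\tau_Q(P_Qe^E)$ is symmetric and $\tau_Q(F)$ is positive definite. There is therefore a real $t$, with $|t|\le C$, for which the field
$$\xi=P_Qe^E+tF=P_Qg,\qquad g=(E,t),$$
has a singular mean stress $\tau=\tau_Q(\xi)$. From now on $\hat k$ denotes a unit vector with $\tau\hat k=0$, and $\Phi$ and $\varphi$ refer to this direction.

The two terms of $\xi$ are orthogonal, so $G_Q(g,g)\ge G_Q(E,E)\ge cp$. We also have $\|\xi\|^2\le C|Q|$ and, by Eq. (11),
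$$\overline{|\tau_q(\xi)-\tau|^2}\le C\eta^2. \tag{14}$$

Our trial stress is $h_b=\frac12(\varphi_i+\varphi_j)\,\xi_b$ on the contacts $b=\langle ij\rangle$ of $Q$, and zero elsewhere. Since $\|\xi\|_q^2\ge\frac12\|P_qg\|_q^2-\|\xi-P_qg\|_q^2$, Eqs. (11) and (12) give
$$\|h\|^2\ge|Q|\,(cp-C\eta)\ge c'p\,|Q|. \tag{15}$$

We now show that for every displacement $u$,
$$|\langle h,Su\rangle|\le C\eta\,|Q|^{1/2}\,\|\nabla u\|. \tag{16}$$

Let $\tilde u(x)$ be the average of the $u_i$ with a smooth weight of radius $\rho$ centered at $x$. Put $m_q^2=\rho^{-d}\sum w_b|\Delta_bu|^2$, where the sum is over contacts within $C\rho$ of $x_q$. Then $\sum_q|q|m_q^2\le C\|\nabla u\|^2$.

Tile space by boxes of side $2K$. Each contains between one and $C$ particles, and particles in the same or adjacent boxes are joined by at most $C$ strong contacts. By the Poincaré inequality on this grid, the variance of $u$ within $3\rho$ of $x_q$ is at most $C\rho^2m_q^2$. Consequently
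$$|\nabla\tilde u|+\rho|\nabla^2\tilde u|\le Cm_q\ \text{ within $\rho$ of }x_q,\qquad\sum_{i\in Q}|u_i-\tilde u(x_i)|^2\le C\rho^2\|\nabla u\|^2. \tag{17}$$

Consider first the rough part $v=u-\tilde u$. The product $\varphi v$ is supported on interior particles of $Q$, so $\langle\xi,S(\varphi v)\rangle=0$. The discrete product rule gives
$$\langle h,Sv\rangle=-\tfrac12\sum_b\xi_b\,\mathbf n_b\cdot(v_i+v_j)\,\Delta_b\varphi .$$
This is at most $C\|\xi\|(\rho/\lambda)\|\nabla u\|$, as Eq. (16) requires.

For the smooth part, we freeze $\varphi$ and $\nabla\tilde u$ in each subcube, replace $\tau_q(\xi)$ by $\tau$, and replace the sum over subcubes by an integral. By Eqs. (12), (14) and (17) and the Cauchy–Schwarz inequality, each step costs at most $C\eta|Q|^{1/2}\|\nabla u\|$. Two integrations by parts turn what remains into
$$\int(\hat k\cdot\nabla\Phi)\;\tau:\nabla\tilde u=\int(\tau\nabla\Phi)\cdot(\hat k\cdot\nabla)\tilde u .$$
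Because $\tau\hat k=0$, Eq. (12) gives $\tau\nabla\Phi=O(\eta)$. This proves Eq. (16).

### Counting the self-stresses

Combining Eqs. (7), (15) and (16),
$$\|(1-P)h\|=\sup_u\frac{|\langle h,Su\rangle|}{\|Su\|}\le C\eta\Big(\frac{|Q|}p\Big)^{1/2}\le\frac{C\eta}p\|h\|\le\tfrac12\|h\|$$
when $c_*$ is small. Thus $\langle h,Ph\rangle\ge\frac34\|h\|^2$, and the contacts of *every* cube of side $R$ contribute at least $3/4$ to $\mathrm{tr}\,P$.

If the cell is wider than $CR$, it contains at least $cN/R^d$ disjoint cubes of side $R$. Otherwise $N\le CR^d$, and we use $\mathrm{tr}\,P\ge1$. In both cases Eq. (8) gives $\delta z\ge cR^{-d}$. Since $\ln R\le Cp^{-2}\ln(1/p)$, this proves (a).

## IV. Stable packings with few contacts

### Layered packings

Let $d=2$ and $\hat x=(1,0)$. Fix a vector $\mathbf a$ close to $(0,1)$ and put $\mathbf a'=\mathbf a-\hat x$. Given small real sequences $\alpha_j,\beta_j$ of period $n$, define
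$$\mathbf a_j=\frac{1-\beta_j}{1-\alpha_j\beta_j}(\mathbf a-\alpha_j\mathbf a'),\qquad\mathbf a'_j=\frac{1-\alpha_j}{1-\alpha_j\beta_j}(\mathbf a'-\beta_j\mathbf a).$$
These vectors satisfy $\mathbf a_j-\mathbf a'_j=\hat x$.

Place particle $(m,j)$ at $m\hat x+\mathbf a_0+\dots+\mathbf a_{j-1}$, with $m$ and $j$ taken modulo $n$. Particle $(m,j+1)$ touches $(m,j)$ along $\mathbf a_j$ and $(m+1,j)$ along $\mathbf a'_j$. There are $N=n^2$ particles and $2N$ contacts. Give these contacts the forces
$$f_j=p_0\frac{1+\beta_j}{1-\beta_j}|\mathbf a_j|,\qquad f'_j=p_0\frac{1+\alpha_j}{1-\alpha_j}|\mathbf a'_j|. \tag{18}$$
The two force vectors add up to $p_0(\mathbf a+\mathbf a')$ in every layer, so each particle is in equilibrium.

We realize the forces by taking $\sigma_{ij}=r_b+f_b$ for these pairs, and $\sigma_{ij}$ below the separation for all other pairs. The packing is regular with a fixed $K$, and $p$ is comparable to $p_0$. By Eq. (5), it is strictly stable (apart from translations) for $p_0\le c\kappa$ whenever
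$$\|Su\|^2\ge\kappa\sum_b|\Delta_bu|^2\quad\text{for all }u. \tag{19}$$

To check Eq. (19) we may take $u(m,j)=e^{ikm}u_j$ with $0\le k\le\pi$. Put $X_j=\mathbf a\cdot u_j$ and $Y_j=\mathbf a'\cdot u_j$. Up to factors of order one, the two extensions are
$$\begin{aligned}g_j&=(X_{j+1}-X_j)-\alpha_j(Y_{j+1}-Y_j),\\ g'_j&=(Y_{j+1}-e^{ik}Y_j)-\beta_j(X_{j+1}-e^{ik}X_j).\end{aligned} \tag{20}$$
Write $\mathcal E=\|g\|+\|g'\|$. For $k=0$ the extensions determine $u_{j+1}-u_j$, and Eq. (19) holds with $\kappa$ of order one. We therefore take $k>0$.

### Large systems with $\delta z\sim p$

Let $(\alpha_j,\beta_j)$ repeat the three values $(0,0)$, $(\varepsilon,0)$, $(0,\varepsilon)$. Here $\varepsilon>0$ is small and fixed, and constants may depend on it.

Fix a large integer $r$, set $\ell_1=r^2$ and $\ell_2=r^2+r$, and let $n$ be any multiple of $3\ell_1\ell_2$. We *brace* row $3t$ whenever $t$ is a multiple of $\ell_1$ or $\ell_2$, by closing all its horizontal contacts with a force $p_0$. A straight row with constant force is balanced. This packing has $\delta z\le C/r^2$, so it suffices to prove Eq. (19) with $\kappa=c/r^2$.

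Put $\theta=k/2$ and $v_j=(X_j,Y_j)^{\mathsf T}$. Solving Eq. (20) gives
$$v_{j+1}=e^{i\theta}(\cos\theta+i\sin\theta\,\mathcal X_j)\,v_j+O(|g_j|+|g'_j|),$$
$$\mathcal X_0=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\quad\mathcal X_1=\begin{pmatrix}-1&2\varepsilon\\0&1\end{pmatrix},\quad\mathcal X_2=\begin{pmatrix}-1&0\\-2\varepsilon&1\end{pmatrix}.$$
The vectors $y_t=e^{-3i\theta t}v_{3t}$ therefore obey $y_{t+1}=Ty_t+\varrho_t$ with $\|\varrho\|\le C\mathcal E$. The matrix $T$ is the ordered product of the three factors $\cos\theta+i\sin\theta\,\mathcal X_j$. Multiplying them out,
$$\det T=1,\qquad\mathrm{tr}\,T=2\cos3\theta+4\varepsilon^2e^{i\theta}\sin^2\theta. \tag{21}$$

Since $\hat x=\mathbf a-\mathbf a'$, a horizontal contact in row $3t$ has an extension of modulus $2\sin\theta\,|oy_t|$, where $o=(1,-1)$. Let $\mathcal E_h^2$ be the sum of the squares of these extensions over the braced rows. The sum of $|\Delta_bu|^2$ along one column is at most $C(\mathcal E^2+\theta^2\|y\|^2)$. We must therefore show that
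$$\theta\|y\|\le Cr\,(\mathcal E+\mathcal E_h). \tag{22}$$

*Short waves.* For $|\zeta|=1$, Eq. (21) gives
$$|\det(T-\zeta)|=|\mathrm{tr}\,T-\zeta-\zeta^{-1}|\ge4\varepsilon^2\sin^3\theta .$$
Also $\|T-1\|\le C\theta$. If $|1-\zeta|\ge2C\theta$, the least singular value of $T-\zeta$ is at least $C\theta$. Otherwise $\|T-\zeta\|\le3C\theta$, and the least singular value is at least $c\theta^2$. A Fourier transform in $t$ then gives $\theta^2\|y\|\le C\mathcal E$. This proves Eq. (22) for $\theta\ge c_0/r$, where $c_0$ is a small constant.

*Long waves.* For $\theta<c_0/r$, write $\mathrm{tr}\,T=2\cos\Theta$. Then $\Theta=(9-4\varepsilon^2)^{1/2}\theta+O(\theta^2)$, and
$$T^m=\cos m\Theta+B\sin m\Theta,\qquad B=\frac{T-\cos\Theta}{\sin\Theta}=\frac{i(\mathcal X_0+\mathcal X_1+\mathcal X_2)}{(9-4\varepsilon^2)^{1/2}}+O(\theta).$$
For $m\le Cr/\theta$ the imaginary part of $m\Theta$ is bounded, and so is $T^m$. Moreover $o(\mathcal X_0+\mathcal X_1+\mathcal X_2)=-(3-2\varepsilon)(1,1)$ is linearly independent of $o$. For such $m$, the condition $|\sin m\Theta|\ge c$ thus implies $|y|\le C(|oy|+|oT^my|)$ for every vector $y$.

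Choose an integer $m_0$ with $\frac12\le m_0r|\Theta|\le1$, so that $|\sin m_0r\Theta|\ge c$. Since $\ell_2-\ell_1=r$, the subtraction formula for the sine shows that $|\sin m_0\ell\Theta|\ge c$ for $\ell=\ell_1$ or for $\ell=\ell_2$. Take this $\ell$ and put $m=m_0\ell\le Cr/\theta$. When $t$ is a multiple of $\ell$, rows $3t$ and $3(t+m)$ are both braced, and for $t\le t'<t+\ell$,
$$|y_{t'}|\le C\Big(|oy_t|+|oy_{t+m}|+\sum_{t\le t''<t+m}|\varrho_{t''}|\Big).$$
Squaring and summing gives
$$\|y\|^2\le C\ell\sum_{t\in\ell\mathbb Z}|oy_t|^2+Cm^2\|\varrho\|^2 .$$
Multiplying by $\theta^2$ yields Eq. (22). The packing is therefore stable up to $p\sim r^{-2}$, however large $n$ is. This proves (b).

### Isostatic packings stable up to a logarithmic pressure

We now remove the braces and distort the lattice on $J$ scales at once. Let $n=8^J$ and $q_l=2\pi\,8^{-l}$, and set
$$\alpha_j=2\varepsilon\sum_{l=1}^J\cos q_lj,\qquad\beta_j=2\varepsilon\sum_{l=1}^J(-1)^l\sin q_lj. \tag{23}$$
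Both sequences are bounded by $A=2J\varepsilon$. We take $\eta=c_1J^{-2}$ and $\varepsilon=c_2J^{-7}$, choosing first $c_1$ and then $c_2$ small. Constants below do not depend on $J$, $c_1$ or $c_2$. We will prove Eq. (19) with $\kappa=c\varepsilon^4$. Note that $k>0$ now implies $k\ge q_J$.

Define
$$\begin{aligned}\phi_j&=e^{-ik/2}(X_{j+1}-e^{ik}X_j),&\phi'_j&=X_{j+1}-X_j,\\ \psi_j&=Y_{j+1}-Y_j,&\psi'_j&=e^{-ik/2}(Y_{j+1}-e^{ik}Y_j).\end{aligned}$$
After absorbing a phase into $g'$, Eq. (20) reads $g=\phi'-\alpha\psi$ and $g'=\psi'-\beta\phi$. With $Z=\|\phi\|+\|\psi\|$, the sum of $|\Delta_bu|^2$ along a column is at most $C(Z+\mathcal E)^2$. It thus suffices to show that
$$\varepsilon^2Z\le C\mathcal E. \tag{24}$$

Let $\nu$ be the wave number conjugate to $j$. In Fourier space $\phi'=\mu\phi$ and $\psi=\mu\psi'$, where
$$\mu(\nu)=\frac{\sin(\nu/2)}{\sin((\nu-k)/2)}=\cos\frac k2+\sin\frac k2\,\cot\frac{\nu-k}2 .$$
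This function is real and satisfies $1/\mu(\nu)=\mu(k-\nu)$. Near its pole we use the inverse relations.

*Reduction to two windows.* Call $k$ *resonant* if $|k-q_l|\le3\eta k$ for some $l$. In that case let $W=\{|\nu|\le4\eta k\}$ and $W'=W+q_l$. Otherwise let $W=\{|\nu|\le\eta k\}$ and $W'=W+k$. In both cases $|\mu|\le C\eta$ on $W$ and $|\mu|\ge c\eta$ off $W$. The same bounds hold for $1/\mu$ and $W'$.

Let $\Pi$ and $\Pi'$ project onto the two windows, and put $\phi_0=\Pi\phi$ and $\psi_0=\Pi'\psi$. Off the windows,
$$\phi-\phi_0=\mu^{-1}(1-\Pi)(\alpha\psi+g),\qquad\psi-\psi_0=\mu(1-\Pi')(\beta\phi+g').$$
Both remainders are thus bounded by $C(AZ+\mathcal E)/\eta$. Substituting them back and using $A\le\eta$, we find
$$\begin{aligned}\mu\phi_0-\Pi\alpha\psi_0-\Pi\alpha\mu(1-\Pi')\beta\phi_0&=O(\mathcal R),\\ \mu^{-1}\psi_0-\Pi'\beta\phi_0-\Pi'\beta\mu^{-1}(1-\Pi)\alpha\psi_0&=O(\mathcal R),\end{aligned} \tag{25}$$
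where $\mathcal R=\mathcal E+A^3\eta^{-2}Z$.

We show next that $\varepsilon^2(\|\phi_0\|+\|\psi_0\|)\le C\mathcal R$. This gives Eq. (24), because $A/\eta$ is small and $A^3\eta^{-2}=8c_2c_1^{-2}\varepsilon^2$ is much smaller than $\varepsilon^2$.

*Nonresonant waves.* No shift by $\pm q_l$ connects the two windows. The middle terms in Eq. (25) therefore vanish, and the factors $1-\Pi$ and $1-\Pi'$ can be dropped. The part of $\Pi\alpha\mu\beta\Pi$ that preserves $\nu$ is $-i\varepsilon^2\sum_l(-1)^lD_l$, where
$$D_l=\mu(\nu+q_l)-\mu(\nu-q_l)=\frac{\sin(k/2)}{\sin((k-\nu)/2)}\;\frac{2\cos(q_l/2)}{\lambda_l-1/\lambda_l},\qquad\lambda_l=\frac{\sin(q_l/2)}{\sin((k-\nu)/2)} .$$

Let $l_0$ be the first index with $q_{l_0}<k$. For every $\nu\in W$, we have $\lambda_l>1$ when $l<l_0$ and $\lambda_l<1$ when $l\ge l_0$. Successive $\lambda_l$ differ by a factor between $7$ and $8$. Hence $|D_l|$ falls by a factor of at least $6$ at each step away from the point where $D_l$ changes sign.

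The alternating sums over $l<l_0$ and over $l\ge l_0$ thus have the signs of their leading terms. These two signs agree, which is the purpose of the factor $(-1)^l$ in Eq. (23). Since $\lambda_{l_0}\ge1/8$, we have $|D_{l_0}|\ge c$. So $\sum_l(-1)^lD_l$ has a fixed sign on $W$ and modulus at least $c$.

The other terms of $\Pi\alpha\mu\beta\Pi$ shift $\nu$ by a nonzero amount $\pm q_l\pm q_{l'}$, whose modulus is at least $\frac78\max(q_l,q_{l'})$. They vanish unless $q_l,q_{l'}\le3\eta k$, and then $\mu$ is evaluated where $|\mu|\le C\eta$. Their total norm is at most $C\eta A^2=4Cc_1\varepsilon^2$.

Take the imaginary part of the scalar product of $\phi_0$ with the first line of Eq. (25). The term $\mu\phi_0$ drops out because $\mu$ is real, and for small $c_1$ we obtain $\varepsilon^2\|\phi_0\|\le C\mathcal R$. The second line has the same diagonal part with $\nu$ replaced by $k-\nu$, and gives the same bound for $\psi_0$.

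*Resonant waves.* Only the shift by $q_l$ connects the windows. All other shifts land at least $ck$ away from the relevant pole, where $\mu$ or $1/\mu$ is bounded. The last terms on the left of Eq. (25) are therefore at most $CA^2(\|\phi_0\|+\|\psi_0\|)$.

The remaining terms act on the Fourier amplitudes $(\phi_0(\nu),\psi_0(\nu+q_l))$ through the matrix
$$\begin{pmatrix}\mu(\nu)&-\varepsilon\\ i(-1)^l\varepsilon&1/\mu(\nu+q_l)\end{pmatrix}.$$
Its determinant has imaginary part $\pm\varepsilon^2$, and its norm is at most $C\eta$. Its least singular value is thus at least $c\varepsilon^2/\eta$. For small $c_1$ this exceeds $2CA^2$, and again $\varepsilon^2(\|\phi_0\|+\|\psi_0\|)\le C\mathcal R$.

This proves Eq. (24), so $\kappa$ is at least a constant times $J^{-28}$. The packing has $N=64^J$ particles and $2N$ contacts, which proves (c).

## V. Discussion

### Soft modes and the plateau

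The examples show where the argument of [4] can fail. In the unbraced period-three lattice, Eq. (21) gives $|\mathrm{Im}\,\Theta|\ge ck^2$. A soft mode created by a horizontal cut therefore decays within about $k^{-2}$ rows. Only of order $n^{1/2}$ of the $n$ wave numbers give modes that cross the sample, instead of a finite fraction.

The plateau is not a necessary consequence of isostaticity either, even when all contacts are compressed. For the packings of (c), the form in Eq. (5) is at least $\kappa/2$ times the Laplacian of the square grid, once $p\le c\kappa$. By the min–max principle, the number $\mathcal N(\omega)$ of modes with frequency below $\omega$ satisfies
$$\mathcal N(\omega)\le C\big[1+N\omega^2(\ln N)^{28}\big].$$
This is the Debye law up to logarithms, whereas a plateau would give $\mathcal N\sim N\omega$.

### Non-harmonic contacts

Section III uses the interaction only through force balance and Eq. (7). For any finite-range repulsive potential with contact stiffnesses at most $\bar k$, stability gives Eq. (7) with $p$ replaced by $p/\bar k$. Equation (2) then holds with the same replacement.

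### What remains open

Let $\delta z_{\min}(p)$ be the infimum of $\delta z$ over stable regular planar packings with pressure between $p$ and $1/2$, for a fixed large $K$. Results (a) and (c) give
$$c\,p^{-1/28}\le\ln\frac1{\delta z_{\min}(p)}\le C\,p^{-2}\ln\frac1p .$$
We have not tried to optimize either exponent.

In (c) the system size is tied to the pressure. If $N\to\infty$ at fixed $p$, our results place the optimum between Eqs. (2) and (3). The counterexamples are planar, and we have not constructed any in three dimensions. They are also highly ordered, so they do not contradict the scaling $\delta z\sim p^{1/2}$ observed after a quench [3].

## VI. Conclusion

Compression does force a packing to have a finite density of extra contacts, and this can be proved with no assumption about its vibrations. The density that is forced is much smaller than $p^{1/2}$: in the plane, the least value over periodic packings vanishes faster than any power of $p$. The square-root law and the plateau seen in amorphous packings must therefore depend on their disorder or their preparation. They do not follow from counting and stability alone.

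## Appendix: Additive disks

We convert the packings of (b) and (c) into packings of additive disks. Equation (19) survives, with a smaller constant, if each contact is rotated by at most $c\sqrt\kappa$. We use this freedom below.

**Geometry.** Start from disks of unit diameter on the square lattice, with a *spacer* disk at the center of each cell touching its four corners. Inscribe a small *prop* disk in the pore between the spacer and the two large disks on its right. The three contact directions of the prop span the plane positively, and the contact between prop and spacer is not parallel to $\mathbf a'$.

Now shear the lattice, so that $\mathbf a$ has a small fixed horizontal component $\gamma>0$. Then $\mathbf a'$ is the shorter diagonal of the cell. A spacer fitted along it clears the other two corners, and the prop can still be inscribed. These properties persist when $\alpha_j$, $\beta_j$ and $p_0$ are small compared with $\gamma$.

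**Radii of the large disks.** Give row $j$ the radius $R_j$. The contacts along $\mathbf a_j$ will be direct, which requires
$$R_j+R_{j+1}=|\mathbf a_j|+f_j. \tag{26}$$

For (b), the equations $R_j+R_{j+1}=|\mathbf a_j|$ have a unique solution of period three. Adjust $|\mathbf a|$ so that $\max_jR_j=1/2$, and place the braced rows in a residue class where this maximum is attained. A cyclic shift of the layers changes neither $\mathrm{tr}\,T$ nor the leading term of $B$, so the proof is unaffected. Then add $p_0$ to the radius in braced rows and subtract $p_0$ in all others. Horizontal contacts now occur exactly in the braced rows, with constant force $2p_0$.

For (c), take $|\mathbf a|=1-\gamma$ and expand $|\mathbf a_j|$ to second order in $\alpha_j$ and $\beta_j$. The result is a trigonometric polynomial in $j$ with wave numbers $|\nu|\le\pi/2$. Dividing its coefficients by $1+e^{i\nu}$ gives radii $R_j=|\mathbf a|/2+O(A)<1/2$ such that $R_j+R_{j+1}=|\mathbf a_j|+O(A^3)$.

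Since $\partial|\mathbf a_j|/\partial\beta_j\approx-1$, we can now satisfy Eq. (26) exactly by changing each $\beta_j$. The change is $O(p_0)$ in case (b) and $O(p_0+A^3)$ in case (c). Both are much smaller than $\sqrt\kappa$, and Eq. (18) remains an equilibrium for the new $\beta_j$.

**Spacers and props.** Replace each contact along $\mathbf a'_j$ by a collinear spacer, with its radius and position chosen so that both overlaps equal $f'_j$. Insert each prop exactly tangent to its three neighbors. This configuration is in equilibrium.

The extension along $\mathbf a'_j$ is the sum of the two spacer extensions. When the large disks are held fixed, the five contacts of a spacer and its prop determine the displacements of both. Equation (19) therefore holds for the enlarged network, with $\kappa$ replaced by $c\kappa$. The form (5) is then positive, apart from translations, for $p_0\le c'\kappa$.

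**Loading the props.** It remains to give the prop contacts positive forces. First note that the Hessian *without* props is nondegenerate modulo translations. To see this, measure the displacement of each spacer from the linear interpolation between its two neighbors. The Hessian then splits into three parts:

- the layered network with stiffness $1/2$ along $\mathbf a'_j$, which is positive;
- the axial motions of the spacers, which have positive stiffness;
- their lateral motions, which have strictly negative stiffness.

Take as unknowns all positions, modulo translations, and the prop radii. Impose force balance on every disk, and require each prop–spacer overlap to equal $t$. We have a solution at $t=0$.

Consider a null vector of the linearized equations. Force balance on each prop shows that none of its three overlaps changes. The other disks then move along a null vector of the Hessian without props, so they do not move. The three unchanged overlaps fix the position and radius of each prop. The linearization is therefore invertible, and the implicit function theorem gives an equilibrium for small $t>0$.

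All three forces on each prop are positive, because its contact directions span the plane positively. The other contacts, the gaps and strict stability persist by continuity.

The resulting packing has $3N$ additive disks with bounded size ratio, and a pressure comparable to $p_0$. We have added $2N$ disks and $4N$ contacts, so $\delta z$ is divided by three, and Eqs. (3) and (4) hold. The props carry weak forces, so these additive packings need not be regular with a fixed $K$. The two-sided estimate of Section V refers to the packings of Section IV.
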